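\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Next}{next}

\title{A Short Proof that the $k$-Disjoint Shortest Paths Problem is Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the disjoint shortest paths problem, $k$ pairs of terminals of an undirected graph have to be
joined by disjoint paths, each of which is a shortest path. Answering a question of Eilam-Tzoreff
[DAM 1998], Lochet [SODA 2021] proved that the problem is polynomial for every fixed $k$. The
simplest proof we know of, presented by Lochet, Ramanujan and Saurabh [arXiv 2026], maps the graph
to $\mathbb{Z}^k$ and runs a dynamic program over a recursive partition into boxes.

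We give a simpler proof, which needs no decomposition of the graph. The algorithm keeps one list
of paths and repeats one operation $\lceil \log_2 n\rceil$ times. Its analysis consists of an
exchange argument and one use of the pigeonhole principle. It runs in time $n^{O(k^2)}$, and in
time $n^{O(k(k+C))}$ if each path may be longer than a shortest path by $C$ edges.
\end{abstract}

\section{Introduction}

Joining $k$ prescribed pairs of vertices $(s_1,t_1),\dots,(s_k,t_k)$ of a graph by disjoint paths
is known as the \textit{Vertex-Disjoint Paths Problem}. It is NP-hard when $k$ is part of the input
\cite{Karp}, and polynomial for fixed $k$ by a theorem of Robertson and Seymour \cite{RS}. For
digraphs, Fortune, Hopcroft and Wyllie \cite{FHW} showed that two pairs are already hard, while
any fixed number of pairs can be handled if there is no directed cycle.

Controlling the lengths of the paths took much longer. Minimising their total length was achieved
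for two pairs by Bj\"orklund and Husfeldt \cite{BH}, and an algorithm with exponent $2^{O(k^2)}$
has just been announced by Zhao and Xiao \cite{ZX}. The version in which every path must be a
shortest path goes back to Eilam-Tzoreff \cite{ET}, who solved it for $k=2$. Lochet \cite{Lochet}
solved it for every fixed $k$, in time $n^{O(k^{5^k})}$, and Bentert, Nichterlein, Renken and
Zschoche \cite{BNRZ} lowered the exponent to $O(k\cdot k!)$. Three recent papers extend the result
to digraphs. Cao, Qi and Wang \cite{CQW} obtain a doubly exponential exponent. Amiri \cite{Amiri}
and Lochet, Ramanujan and Saurabh \cite{LRS} use guillotine cuts to obtain $O(k^2)$, and \cite{LRS}
sketches an improvement to $O(k\log k)$. Our purpose is to give a simpler proof of Lochet's
theorem, in the following form.

\begin{theorem}\label{thm:SDP}
Let $k$ be fixed. Given an undirected graph $G$ on $n$ vertices and pairs
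$(s_1,t_1),\dots,(s_k,t_k)$, one can find in time $n^{O(k^2)}$ internally vertex-disjoint paths
$P_1,\dots,P_k$, where $P_i$ is a shortest $(s_i,t_i)$-path, or conclude that there are none.
\end{theorem}

Lochet also treats paths which are shortest up to an additive constant. This requires no extra
work here, so we directly prove the next statement, of which Theorem~\ref{thm:SDP} is the case
$C=0$.

\begin{theorem}\label{thm:main}
Let $k$ and $C\geq 0$ be fixed integers. Given an undirected graph $G$ on $n$ vertices and pairs
$(s_1,t_1),\dots,(s_k,t_k)$, one can find in time $n^{O(k(k+C))}$ internally vertex-disjoint paths
$P_1,\dots,P_k$, where $P_i$ is an $(s_i,t_i)$-path of length at most $d(s_i,t_i)+C$, or conclude
that there are none.
\end{theorem}

The closest earlier proof, and the simplest one we know of, is that of \cite{LRS}. It maps every
vertex to its vector of distances from $s_1,\dots,s_k$ and cuts the resulting grid recursively into
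boxes, maintaining a bound on the number of times a solution crosses each of the $2k$ faces of a
box. A dynamic program then glues partial solutions along the cuts. Restricting that proof to
undirected graphs shortens one of its lemmas but leaves this structure in place, because its
regions have to partition the graph.

We let the regions overlap instead. Once ties are broken, the part of the best solution inside
\emph{any} set of vertices is the unique best way to make the same connections in that set. Optimal
pieces of this kind therefore agree wherever they overlap, and we can use ordinary balls, each
chosen without regard to the others. The embedding, the recursive partition and the invariant on
faces all disappear. So does the soundness proof for gluing, as our algorithm handles actual paths
and checks its output. We only treat undirected graphs, and claim no gain in running time over
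\cite{Amiri,LRS} for Theorem~\ref{thm:SDP}.

Taken separately, the ingredients are known. A sparse cut is chosen by averaging in
\cite{Amiri,LRS}, and spheres of random radius are used in \cite{CQW}. Our Lemma~\ref{lem:ball} is
the thin layer argument for graphs of linear growth \cite{Growth}, whose relevance to unions of
almost shortest paths is noted in \cite{Cover}. Breaking ties with powers of two is folklore.
Alternately extending and pruning a list of partial solutions is an old technique (see
\cite{Monien}), and one cheapest partial solution is kept for regions defined by distances in
\cite{ZX}. Our contribution is the doubling argument on overlapping balls which combines them.

\section{Preliminaries}

A path is read from its first vertex to its last one, and may consist of a single vertex. Its
\textit{length} counts its edges, and $d(x,y)$ is the distance between $x$ and $y$ in $G$. We assume
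that $n\geq 2$ and that every $d(s_i,t_i)$ is finite. A \textit{ball} is a set of the form
$B(v,r)=\{x : d(v,x)\leq r\}$. There are at most $n^2$ different balls.

Paths are \textit{internally vertex-disjoint} if no internal vertex of one of them lies on another.
As in \cite{Lochet}, we get rid of shared terminals by duplication. Replace each terminal by an
independent set of copies with the same adjacencies, one copy for each pair in which it occurs, and
let each pair use its own copies. This adds at most $2k$ vertices and preserves every $d(s_i,t_i)$.
No terminal can serve as an internal vertex, so internally vertex-disjoint $(s_i,t_i)$-paths in the
old graph correspond to vertex-disjoint ones, of the same lengths, in the new graph.\footnote{If one
only wants the interiors of the paths to be pairwise disjoint, keep one spare copy of each
terminal for use as an internal vertex.} From now on we look for vertex-disjoint paths.

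A \textit{linkage} is a set of pairwise vertex-disjoint paths, and a \textit{subpath} of a linkage
is a subpath of one of its paths. A \textit{solution} is a linkage $\{P_1,\dots,P_k\}$ in which $P_i$
is an $(s_i,t_i)$-path of length at most $d(s_i,t_i)+C$. The \textit{type} of a linkage is the set
of triples (first vertex, last vertex, length) of its paths.

Number the edges of $G$ and give weight $2^j$ to the $j$-th edge. The \textit{weight} $w(\cQ)$ of a
linkage $\cQ$ is the total weight of its edges. The weight determines the set of edges, which
together with the first vertices determines the paths. Hence \emph{different linkages of the same
type have different weights}.

The plan is to compute, for larger and larger $L$, a list of $n^{O(k)}$ paths containing all the
subpaths of length at most $L$ of the lightest solution. Concatenating paths of the list increases
$L$, but also increases the exponent in the size of the list. The two lemmas of the next section
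let us bring the size back down.

\section{The lightest solution}\label{sec:lightest}

Suppose that a solution exists, and let $\cP=\{P_1,\dots,P_k\}$ be one of minimum weight. For a set
$B$ of vertices, let $\cP[B]$ be the linkage formed by the maximal subpaths of $\cP$ having all
their vertices in $B$. Each $P_i$ may contribute several paths to $\cP[B]$. We first show that
$\cP[B]$ is determined by $B$ and its type.

\begin{lemma}\label{lem:exchange}
For every set $B$ of vertices, $\cP[B]$ is the lightest linkage of its type contained in $B$.
\end{lemma}

\begin{proof}
Let $\cQ$ be a linkage of the same type contained in $B$. In $\cP$, replace every path of $\cP[B]$
by the path of $\cQ$ with the same ends and the same length. The inserted paths are pairwise
disjoint and lie in $B$, while all the other vertices of $\cP$ lie outside $B$. The result is
therefore a solution. Its weight is $w(\cP)-w(\cP[B])+w(\cQ)$, so $w(\cQ)\geq w(\cP[B])$.
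\end{proof}

Next, around every vertex and at every scale there is a ball for which this type is small.

\begin{lemma}\label{lem:ball}
For every vertex $v$ and every integer $L>C$, there is a ball $B\supseteq B(v,L)$ such that
$\cP[B]$ consists of at most $6k$ paths, each of length at most $5L$.
\end{lemma}

\begin{proof}
Any two vertices of $P_i$ in $B(v,2L)$ are at distance at most $4L$. The subpath of $P_i$ between
them thus has length at most $4L+C\leq 5L$, as otherwise a shortcut would give an $(s_i,t_i)$-walk
of length less than $d(s_i,t_i)$. In particular, $B(v,2L)$ contains at most $k(5L+1)\leq 5k(L+1)$
vertices of $\cP$. So for one of the $L+1$ values $r\in\{L,\dots,2L\}$, at most $5k$ vertices of
$\cP$ are at distance exactly $r$ from $v$.

Let $B=B(v,r)$. We have just seen that the paths of $\cP[B]$ have length at most $5L$. The last
vertex of such a path is either one of $t_1,\dots,t_k$, or has a neighbour outside $B$ and is then
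at distance exactly $r$ from $v$. Hence there are at most $k+5k$ such paths.
\end{proof}

\section{Proof of the main theorem}

Let $F$ be a set of paths of $G$. A \textit{candidate} is a linkage of at most $6k$ paths, each of
which is a concatenation of at most five members of $F$. We define a new set of paths $\Next(F)$ as
follows.
\begin{quote}
For every ball $B$ and every type, select the lightest candidate of this type contained in $B$, if
there is one. Let $\Next(F)$ be the set of all subpaths of the selected candidates.
\end{quote}
This operation is all the algorithm does. It does not refer to the solution $\cP$ of
Section~\ref{sec:lightest}, yet it doubles the length up to which the subpaths of $\cP$ are in the
list.

\begin{lemma}\label{lem:double}
Let $L>C$ be an integer. If $F$ contains every subpath of $\cP$ of length at most $L$, then
$\Next(F)$ contains every subpath of $\cP$ of length at most $2L$.
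\end{lemma}

\begin{proof}
Let $Q$ be a subpath of $\cP$ of length at most $2L$, and let $v$ be a middle vertex of $Q$, so that
$Q$ lies in $B(v,L)$. Let $B$ be the ball given by Lemma~\ref{lem:ball}. Then $Q$ is a subpath of
$\cP[B]$. Each of the at most $6k$ paths of $\cP[B]$ can be cut into at most five subpaths of length
at most $L$, and these belong to $F$. So $\cP[B]$ is a candidate. By Lemma~\ref{lem:exchange} it is
selected, and thus $Q\in\Next(F)$.
\end{proof}

It remains to iterate and to count.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_0$ be the set of all paths of length at most $C+1$, and let $h=\lceil\log_2 n\rceil$. The
algorithm computes $F_{j+1}=\Next(F_j)$ for $j=0,\dots,h-1$. It then tests every $k$-tuple of paths
of $F_h$, and returns one which forms a solution, or reports that there is no solution.

Whatever it returns is a solution. Conversely, suppose that a solution exists. By
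Lemma~\ref{lem:double} and induction, $F_j$ contains every subpath of $\cP$ of length at most
$2^j(C+1)$. Since $2^h\geq n$, the set $F_h$ contains $P_1,\dots,P_k$, and the final test succeeds.

There are at most $n^2$ balls and at most $(n^3+1)^{6k}$ types of candidates, and a linkage has at
most $n^2$ subpaths. Therefore
\[
|\Next(F)|\leq n^4(n^3+1)^{6k}=n^{O(k)},
\]
\emph{whatever the size of $F$}. A candidate is made of at most $30k$ members of $F$, so $\Next(F)$
can be computed by exhaustive search in time $(|F|+n)^{O(k)}$. As $|F_0|\leq n^{C+2}$, every $F_j$
has size $n^{O(k+C)}$. The $h$ rounds and the final test thus take time $n^{O(k(k+C))}$ in total.
\end{proof}

Finally, Theorem~\ref{thm:SDP} also contains the coloured version of the problem solved in
\cite{Lochet}. There the graph comes with $k$ level functions $\lambda:V(G)\to\mathbb{Z}$, each
changing by at most one along every edge. Each of $l$ requests $(s,t)$ names one of these functions,
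and must be served by a path from $s$ to $t$ along which it increases by one at every step. Such a
path has length $\lambda(t)-\lambda(s)$, and no $(s,t)$-path is shorter. So the answer is negative
if $d(s,t)\neq\lambda(t)-\lambda(s)$ for some request, and otherwise the allowed paths are exactly
the shortest paths. Theorem~\ref{thm:SDP}, applied with $l$ pairs, solves this version in time
$n^{O(l^2)}$, where \cite{Lochet} gives $n^{O(l^{5^k})}$.

\end{document}
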